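\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\begin{document}
\title[Reduced words in type $D$ and galleries from any chamber]
{Diameter of graphs of reduced words in type $D$\\ and of galleries from an arbitrary chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

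\keywords{Coxeter group, reduced words, supersolvable, hyperplane arrangement, gallery, sweep, diameter}
\subjclass[2020]{20F55, 52C35, 05C12}

\begin{abstract}
We determine the diameter of the graph of reduced words for the longest element in type $D_n$ to within $\binom{n-2}{2}$, and exactly once the edges of one commutation relation are contracted. The same method gives the exact diameter of the gallery graph of a supersolvable arrangement for every base chamber.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $(W,S)$ be a finite Coxeter system with longest element $w_0$. The reduced words for $w_0$ form the vertices of a graph $G(w_0)$. Two words are adjacent when a single braid relation, possibly a commutation, turns one into the other. Tits \cite{Tits} proved that this graph is connected, and its diameter is the number of relations that one may need in the worst case.

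For $W=\sym_n$, Autord and Dehornoy \cite{AD} showed that the diameter has order $n^4$. Reiner and Roichman \cite{RR} found its exact value in types $A$ and $B$. In both types it is the size of the set $L_2$ of codimension-two intersections of reflecting hyperplanes. This paper concerns type $D$, the one infinite family that their theorem leaves out.

\subsection{Type $D$ and supersolvable arrangements}

A real central arrangement $\AAA$ with a base chamber $c_0$ has a graph $G_2$ whose vertices are the minimal galleries from $c_0$ to $-c_0$; see Section~\ref{section:graphs}. For a reflection arrangement this graph is $G(w_0)$. Its diameter is always at least $|L_2|$, and the main question of \cite{RR} asks when equality holds.

Equality holds in rank at most three, by a theorem of Cordovil \cite[Theorem 2.5]{CM}. It also holds for a supersolvable arrangement, provided that $c_0$ is incident to a modular flag. This is the main theorem of \cite{RR}, one step of whose proof was supplied by McConville \cite[\S6]{McConville}. Computations of Edman, reported in \cite[\S1]{RR}, give equality for $D_4$ and strict inequality for a cyclic arrangement of eight hyperplanes in $\RR^4$.

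The proofs for supersolvable arrangements and for $D_4$ both exhibit an \emph{accessible} vertex, from which all distances are as small as the obvious lower bound allows. Gaetz and Gao \cite[\S5]{GG} found by computer that $D_5$ has no such vertex. They also constructed a word in type $D_n$ that is accessible up to an error of $\frac23 n^3$. This gives $\diam G(w_0)=|L_2|+O(n^3)$, which determines the leading term of the diameter and is the best earlier bound that we know.

Write $s_1,s_{1'}$ for the two commuting generators at the forked end of the diagram $D_n$. A \emph{fork edge} of $G(w_0)$ is an edge coming from the relation $s_1s_{1'}=s_{1'}s_1$.

\begin{theorem}
\label{thm:D}
Let $W$ have type $D_n$ with $n\ge4$, so that
$|L_2|=\frac16 n(n-1)(3n^2-11n+13)$.
\begin{enumerate}
\item[(i)] One has
$$|L_2|\ \le\ \diam G(w_0)\ \le\ |L_2|+\binom{n-2}{2}.$$
In particular, $\diam G(w_0)=\frac12n^4-\frac73n^3+O(n^2)$.
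\item[(ii)] The graph obtained from $G(w_0)$ by contracting its fork edges has diameter exactly $|L_2|-\binom n2$.
\end{enumerate}
\end{theorem}

Exactly $\binom n2$ members of $L_2$ correspond to fork edges. So part (ii) answers the question of Reiner and Roichman affirmatively, for all $n$, when every relation but one is counted. Table~\ref{table:D} gives some numerical values for part (i).

\begin{table}[h]
\caption{}\label{table:D}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$W$ & $D_5$ & $D_6$ & $D_8$ & $D_{10}$ & $D_{20}$\\ \hline\hline
lower bound $|L_2|$ & 110 & 275 & 1092 & 3045 & 62890\\ \hline
upper bound from Theorem~\ref{thm:D} & 113 & 281 & 1107 & 3073 & 63043\\ \hline
\end{tabular}
\end{table}

The proof of Theorem~\ref{thm:D} requires fibering an arrangement along a line to which the base chamber need not be incident. Once this can be done, the hypothesis on the base chamber disappears from the main theorem of \cite{RR}.

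\begin{theorem}
\label{thm:supersolvable}
Let $\AAA$ be a real supersolvable arrangement, and let $c_0$ be any one of its chambers. Then $G_2$ has an accessible vertex, and its diameter is $|L_2|$.
\end{theorem}

We do not decide whether the diameter in type $D_n$ equals $|L_2|$ for $n\ge5$, and we do not determine it in any exceptional type. Section~\ref{section:exact} gives a necessary condition on any pair of words in type $D$ at distance greater than $|L_2|$.

Several ingredients come from earlier work. Bounding a distance by averaging two routes is the idea behind \cite[Proposition 3.12]{RR}. The linear order on the fibers over a modular line is due to Bj\"orner, Edelman and Ziegler \cite{BEZ}. The proof of Lemma~\ref{lemma:flip-exists} adapts a standard argument for sweeping pseudoline arrangements; compare \cite{EG,FW}. Gaetz and Gao also treat type $D$ one coordinate at a time, always choosing the largest.

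Section~\ref{section:graphs} fixes notation, and Section~\ref{section:sweeps} develops sweeps along an arbitrary line. These are applied to supersolvable arrangements in Section~\ref{section:supersolvable} and to type $D$ in Sections~\ref{section:D} and~\ref{section:exact}.

\section{Arrangements and the graph $G_2$}
\label{section:graphs}

We recall the setting of \cite[\S\S2--3]{RR}. Let $\AAA$ be a finite set of linear hyperplanes in a real vector space $V$. Let $L_2=L_2(\AAA)$ be the set of intersections of two distinct members of $\AAA$. Fix a chamber $c_0$. By a \emph{gallery} we always mean a minimal gallery from $c_0$ to $-c_0$. A gallery crosses each hyperplane once, and the order of these crossings determines it. Reversing this order gives another gallery $-r$.

For $X$ in $L_2$, a gallery crosses the hyperplanes containing $X$ in one of two orders, each the reverse of the other. The \emph{separation set} $L_2(r,r')$ consists of those $X$ for which $r$ and $r'$ use different orders. Equivalently,
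$$
L_2(r,r')=\{H\cap H' : r \text{ and } r' \text{ cross } H,H' \text{ in opposite orders}\}.
$$

\begin{defn}[The graph $G_2$]
The vertices of $G_2=G_2(\AAA,c_0)$ are the galleries. Two galleries $r,r'$ are joined by an edge with \emph{label} $X$ when $L_2(r,r')=\{X\}$. We write $d(r,r')$ for distance in this graph.
\end{defn}

The graph $G_2$ is connected \cite{CM}. A walk from $r$ to $r'$ uses a label $X$ an odd number of times exactly when $X$ lies in $L_2(r,r')$. Hence $d(r,r')\ge|L_2(r,r')|$, with equality if and only if some walk from $r$ to $r'$ repeats no label. A gallery $m$ is \emph{accessible} if $d(r,m)=|L_2(r,m)|$ for all $r$.

Since $L_2(r,-r)=L_2$, the \emph{excess}
$$
\delta(\AAA,c_0):=\diam G_2(\AAA,c_0)-|L_2(\AAA)|
$$
is nonnegative.

\begin{defn}
A \emph{tour} for $r,r'$ is a pair of walks from $r$ to $r'$. Its \emph{multiplicity} $\mu(X)$ at $X\in L_2$ is the total number of times that the two walks use the label $X$.
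\end{defn}

Taking the shorter of the two walks gives
\begin{equation}
\label{eq:tour}
d(r,r')\le\frac12\sum_{X\in L_2}\mu(X).
\end{equation}
Our upper bounds will come from \eqref{eq:tour}, and our lower bounds from the next lemma.

\begin{lemma}
\label{lemma:sub}
Let $\AAA'\subseteq\AAA$, and let $\bar r,\bar r'$ be the galleries of $\AAA'$ induced by $r,r'$. Then
$$d(r,r')\ge d(\bar r,\bar r')+|L_2(r,r')\setminus L_2(\AAA')|.$$
\end{lemma}
\begin{proof}
On passing to $\AAA'$, an edge with label in $L_2(\AAA')$ remains an edge, and every other edge collapses to a vertex. So a walk from $r$ to $r'$ has at least $d(\bar r,\bar r')$ edges of the first kind. It also uses every label in $L_2(r,r')$ at least once.
\end{proof}

\section{Sweeping along a line}
\label{section:sweeps}

Choose any line $\ell$ in $V$, and write $V=\bar V\times\RR$ with $\ell=\{0\}\times\RR$. Call a subspace \emph{vertical} if it contains $\ell$. The vertical members of $\AAA$ form an arrangement $\bar\AAA$, which we regard as lying in $\bar V$. The remaining members form a set $\BBB$, and each $H\in\BBB$ is the graph of a linear form $f_H$ on $\bar V$. We assume $|\AAA|\ge2$, since otherwise $G_2$ is a single vertex.

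The vertical members of $L_2$ are identified with $L_2(\bar\AAA)$. Let $L_2^\circ$ be the set of the other members. Each $X\in L_2^\circ$ projects isomorphically onto a hyperplane $\bar X$ of $\bar V$. Put
$$
\WWW:=\bar\AAA\cup\{\bar X: X\in L_2^\circ\}.
$$
Thus $\WWW$ consists of $\bar\AAA$ and the hyperplanes $\{f_H=f_{H'}\}$ for distinct $H,H'\in\BBB$.

For $K\in\WWW$, partition $\BBB$ into \emph{blocks} according to the restrictions $f_H|_K$. For a block $Q$ of $K$, let $X(K,Q)$ be the graph of this common restriction. Every $X\in L_2^\circ$ equals $X(K,Q)$ for exactly one pair $(K,Q)$, and then $K=\bar X$. A subspace $X(K,Q)$ need not lie in $L_2$.

Fix a point $p=(\bar p,y)$ of $c_0$ with $\bar p$ on no member of $\WWW$. Split $\BBB$ into the hyperplanes below and above $p$:
$$
\BBB^-:=\{H: f_H(\bar p)<y\},\qquad \BBB^+:=\{H:f_H(\bar p)>y\}.
$$
At $-p$, the hyperplanes below are those of $\BBB^+$.

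\begin{defn}
A continuous path is \emph{generic} for a set of hyperplanes if it meets them at finitely many times, meets only one at each such time, and changes sides there. We consider paths $\gamma:[0,1]\to V$ from $p$ to $-p$ that are generic for $\BBB\cup\{K\times\RR:K\in\WWW\}$. Such a path \emph{represents} the gallery $r$ if it visits the chambers of $r$ in order. Let $\bar\gamma$ be its projection to $\bar V$, and let $\kappa_\gamma(K)$ be the number of times that $\bar\gamma$ crosses $K\in\WWW$.
\end{defn}

Every gallery $r$ is represented by such a path. The projection $\bar\gamma$ then represents the induced gallery $\bar r$ of $\bar\AAA$. In particular $\kappa_\gamma(K)=1$ for $K\in\bar\AAA$, while the other members of $\WWW$ may be crossed several times. We will need the following condition:
\begin{equation}
\label{eq:star}
\kappa_\gamma(\{f_H=f_{H'}\})=1\quad\text{for all }H\in\BBB^+\text{ and }H'\in\BBB^-.
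\end{equation}
It places no restriction on two hyperplanes on the same side of $p$.

\begin{defn}
For a gallery $\bar r$ of $\bar\AAA$, its \emph{upper lift} $\bar r^\up$ is the following gallery of $\AAA$. It rises from $p$ through $\BBB^+$, follows $\bar r$ while staying above all of $\BBB$, and descends through $\BBB^-$ to $-p$. The \emph{lower lift} $\bar r^\dn$ descends through $\BBB^-$, follows $\bar r$ below all of $\BBB$, and rises through $\BBB^+$.
\end{defn}

Two upper lifts differ only in the order in which they cross vertical hyperplanes. Hence $\bar r\mapsto\bar r^\up$ sends each edge to an edge with the same label, and so does $\bar r\mapsto\bar r^\dn$.

\begin{proposition}
\label{prop:sweep}
Let $r$ be represented by a path $\gamma$ satisfying \eqref{eq:star}. Then there are a walk from $r$ to $\bar r^\up$ and a walk from $r$ to $\bar r^\dn$ with the following properties. Neither uses a vertical label, and together they use each $X\in L_2^\circ$ at most $\kappa_\gamma(\bar X)$ times.
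\end{proposition}

To prove this we hold $\bar\gamma$ fixed and vary the height of the path above it. Let $t_1<\cdots<t_M$ be the times at which $\bar\gamma$ crosses $\WWW$, and put $t_0=0$ and $t_{M+1}=1$. For $1\le i\le M$, let $K_i$ be the hyperplane crossed at $q_i:=\bar\gamma(t_i)$.

The point $q_i$ lies on no other member of $\WWW$. So $f_H(q_i)=f_{H'}(q_i)$ exactly when $H$ and $H'$ lie in the same block of $K_i$, and the values at $q_i$ linearly order these blocks. On the interval $(t_i,t_{i+1})$ the functions $f_H\circ\bar\gamma$ never agree, so they define a linear order $<_i$ on $\BBB$. Both $<_{i-1}$ and $<_i$ refine the order of the blocks at $q_i$.

\begin{defn}
A \emph{state} is a sequence $S=(S_0,\ldots,S_{M+1})$ of subsets of $\BBB$ such that
\begin{enumerate}
\item[(a)] $S_0=\BBB^-$ and $S_{M+1}=\BBB^+$;
\item[(b)] for $1\le i\le M$, the set $S_i$ is the union of an initial segment of the blocks at $q_i$;
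\item[(c)] the sets $S_i\cap\BBB^+$ weakly increase with $i$, and the sets $S_i\cap\BBB^-$ weakly decrease.
\end{enumerate}
\end{defn}

Each state determines a gallery $r(S)$, as follows. Take a path over $\bar\gamma$ that at time $t_i$ lies above exactly the members of $S_i$. Both $S_i$ and $S_{i+1}$ are initial segments of $<_i$. So between $t_i$ and $t_{i+1}$ the path can cross just the hyperplanes in their symmetric difference, one after another. By (a) and (c), it crosses each member of $\BBB$ once.

The given gallery $r$ has this form: take $S_i$ to be the set of hyperplanes below $\gamma(t_i)$. The state with $S_1=\cdots=S_M=\BBB$ gives $\bar r^\up$.

Suppose $1\le i\le M$ and $S_i\ne\BBB$, and let $Q_i$ be the lowest block at $q_i$ outside $S_i$. Replacing $S_i$ by $S_i\cup Q_i$ yields another state exactly when
\begin{equation}
\label{eq:flip}
Q_i\cap\BBB^-\subseteq S_{i-1}\qquad\text{and}\qquad Q_i\cap\BBB^+\subseteq S_{i+1}.
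\end{equation}
In that case we call the replacement a \emph{flip} at $(i,Q_i)$.

\begin{lemma}
\label{lemma:flip-edge}
If $S'$ is obtained from $S$ by a flip at $(i,Q)$, then $r(S)$ and $r(S')$ are either equal or joined by an edge with label $X(K_i,Q)$.
\end{lemma}
\begin{proof}
The two galleries can differ only between times $t_{i-1}$ and $t_{i+1}$. In each of $<_{i-1}$ and $<_i$, the elements of $Q$ form an interval immediately above $S_i$.

Starting from the initial segment $S_{i-1}$, the two galleries therefore agree until they first reach an initial segment between $S_i$ and $S_i\cup Q$. From then until time $t_i$, they cross only members of $Q$. The same holds going backwards from $S_{i+1}$.

So the galleries agree outside one stretch, in which they cross only members of $Q$ and possibly $K_i\times\RR$. Any two of these hyperplanes intersect in $X(K_i,Q)$. Hence $L_2(r(S),r(S'))\subseteq\{X(K_i,Q)\}$.
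\end{proof}

\begin{lemma}
\label{lemma:flip-exists}
Assume \eqref{eq:star}. A state in which some $S_i$ with $1\le i\le M$ differs from $\BBB$ admits a flip.
\end{lemma}
\begin{proof}
Call an index $i\in\{1,\ldots,M\}$ \emph{active} if $S_i\ne\BBB$. An active index is \emph{left-blocked} if the first inclusion in \eqref{eq:flip} fails, and \emph{right-blocked} if the second fails. By (a), if $i$ is left-blocked then $i-1$ is active, and if $i$ is right-blocked then $i+1$ is active.

We claim that if $i$ is right-blocked, then $i+1$ is not left-blocked. Otherwise there are hyperplanes
$$
H\in (Q_i\cap\BBB^+)\setminus S_{i+1},\qquad H'\in (Q_{i+1}\cap\BBB^-)\setminus S_i.
$$
Put $g=(f_H-f_{H'})\circ\bar\gamma$. At $q_i$, the hyperplane $H$ lies in the lowest block outside $S_i$, and $H'$ is also outside $S_i$. Thus $g(t_i)\le0$. In the same way $g(t_{i+1})\ge0$.

However, $g(0)>0$, and by \eqref{eq:star} the function $g$ has a single zero, after which it is negative. So $g(t_i)\le0$ forces $g(t_{i+1})<0$. This contradiction proves the claim.

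The least active index is not left-blocked. Let $i$ be the greatest active index that is not left-blocked. By the claim, $i$ is not right-blocked either, so \eqref{eq:flip} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
Start from the state $S$ of $\gamma$, and flip for as long as possible. By Lemma~\ref{lemma:flip-exists} the process ends at $\bar r^\up$. It flips once at each pair $(i,Q)$ with $Q\not\subseteq S_i$.

Reversing the direction of $\ell$ preserves \eqref{eq:star}. So there is a second process that ends at $\bar r^\dn$ and flips once at each pair $(i,Q)$ with $Q\subseteq S_i$.

Between them, the two processes treat every pair $(i,Q)$ exactly once, and by Lemma~\ref{lemma:flip-edge} they give walks in $G_2$. A given $X\in L_2^\circ$ equals $X(K_i,Q)$ for exactly $\kappa_\gamma(\bar X)$ of these pairs.
\end{proof}

\begin{corollary}
\label{cor:tour}
Let $r,r'$ be represented by paths $\gamma,\gamma'$ that start at the same point $p$ and satisfy \eqref{eq:star}. Suppose $\bar r,\bar r'$ have a tour with multiplicities $\bar\mu$. Then $r,r'$ have a tour with
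$$
\mu(X)=\bar\mu(X)\ \text{ for vertical }X,\qquad
\mu(X)\le\kappa_\gamma(\bar X)+\kappa_{\gamma'}(\bar X)\ \text{ for }X\in L_2^\circ.
$$
\end{corollary}
\begin{proof}
The first walk goes from $r$ to $\bar r^\up$ by Proposition~\ref{prop:sweep}. It then follows the upper lift of the first walk in $\bar\AAA$, and finishes by running the upward sweep of $r'$ backwards. The second walk does the same with lower lifts and the second walk in $\bar\AAA$.
\end{proof}

\section{Supersolvable arrangements}
\label{section:supersolvable}

Call the line $\ell$ \emph{modular} if $\WWW=\bar\AAA$. This means that $\ell+(H\cap H')$ belongs to $\AAA$ for all distinct $H,H'\in\AAA$ not containing $\ell$. We use the following characterization \cite[Theorem 4.3]{BEZ}. An essential arrangement of rank at least two is supersolvable if and only if it has a modular line $\ell$, equal to an intersection of its hyperplanes, for which $\bar\AAA$ is supersolvable. Arrangements of rank one are supersolvable.

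\begin{theorem}
\label{thm:modular}
Let $\ell$ be a modular line for $\AAA$, let $c_0$ be any chamber, and let $\bar c_0$ be the chamber of $\bar\AAA$ below it.
\begin{enumerate}
\item[(i)] If $\bar m$ is an accessible gallery of $\bar\AAA$, then $\bar m^\up$ and $\bar m^\dn$ are accessible.
\item[(ii)] One has $\delta(\AAA,c_0)=\delta(\bar\AAA,\bar c_0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\WWW=\bar\AAA$, every path $\gamma$ representing a gallery has $\kappa_\gamma(K)=1$ for all $K\in\WWW$. In particular \eqref{eq:star} holds.

\smallskip\noindent
{\sf Proof of (i).}
Given $r$, Proposition~\ref{prop:sweep} provides a walk to $\bar r^\up$ whose labels are distinct and lie in $L_2^\circ$. Continue with the upper lift of a shortest walk from $\bar r$ to $\bar m$, whose labels are distinct and vertical. The whole walk repeats no label. The argument for $\bar m^\dn$ is the same.

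\smallskip\noindent
{\sf Proof of (ii).}
Apply Corollary~\ref{cor:tour} to the tour consisting of two copies of a shortest walk from $\bar r$ to $\bar r'$. By \eqref{eq:tour},
$$d(r,r')\le d(\bar r,\bar r')+|L_2^\circ|.$$

For the reverse inequality, take any galleries $\bar r,\bar r'$ of $\bar\AAA$, and put $r=\bar r^\up$ and $r'=(\bar r')^\dn$. By modularity, each $X\in L_2^\circ$ is the intersection of a vertical hyperplane and some $H\in\BBB$. One of $r,r'$ crosses $H$ before all vertical hyperplanes, and the other crosses $H$ after all of them. Thus $L_2^\circ\subseteq L_2(r,r')$, and Lemma~\ref{lemma:sub} gives $d(r,r')\ge d(\bar r,\bar r')+|L_2^\circ|$.

So the two diameters differ by $|L_2^\circ|=|L_2(\AAA)|-|L_2(\bar\AAA)|$.
\end{proof}

Theorem~\ref{thm:supersolvable} follows by induction on the rank, since in rank one $G_2$ is a single vertex.

\begin{example}
In the arrangement of $\sym_n$, the direction of each coordinate $x_k$ gives a modular line. Only those with $k=1$ or $k=n$ are incident to the base chamber.

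For $\sym_4$, take $k=2$. The upper lifts of the words $121$ and $212$ are $231213$ and $232123$. Letting $k$ vary and using both lifts, one obtains twelve distinct words. They are exactly the twelve accessible words found by inspection in \cite[Example 3.11]{RR}.
\end{example}

\begin{example}
The graphic arrangement of a chordal graph is supersolvable, and its chambers correspond to acyclic orientations. Theorem~\ref{thm:supersolvable} applies to every one of them.

By contrast, a chamber incident to a modular flag is simplicial \cite[\S4]{RR}. This rules out every orientation whose Hasse diagram contains an undirected cycle.
\end{example}

\section{Type $D$}
\label{section:D}

The arrangement $D_n$ consists of the hyperplanes $x_i=\pm x_j$ in $\RR^n$ with $i\ne j$. Adding the coordinate hyperplanes gives $B_n$. Take
$$c_0=\{|x_1|<x_2<\cdots<x_n\},$$
with $s_1$ and $s_{1'}$ the reflections in $x_2=x_1$ and $x_2=-x_1$. The fork edges are then the edges labelled by the $\binom n2$ subspaces
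$$X_{jk}:=\{x_j=x_k=0\}.$$

Throughout this section, paths run from a point $p$ with $0<|p_1|<\cdots<|p_n|$ to $-p$, and are generic for $B_n$. Along such a path $\gamma$, each coordinate changes sign an odd number of times. Write $1+2e_j(\gamma)$ for the number of sign changes of $x_j$.

If every gallery of $D_n$ had a representative with all $e_j(\gamma)=0$, one could simply work in $B_n$. This is not the case.

\begin{example}
In $D_4$, let $s_2$ exchange $x_2,x_3$ and let $s_3$ exchange $x_3,x_4$. Consider the reduced word $(s_1s_{1'}s_3s_2)^3$ for $w_0$. After its first, fifth and ninth letters, the gallery lies in chambers on which respectively
$$x_1>|x_2|,\qquad -x_1>|x_4|,\qquad x_1>|x_3|.$$
So $e_1(\gamma)\ge1$ for every path representing it.
\end{example}

Nevertheless, the total number of extra sign changes can be kept linear in $n$.

\begin{proposition}
\label{prop:few}
For $n\ge2$, any two galleries $r,r'$ of $D_n$ are represented by paths $\gamma,\gamma'$ with a common starting point such that
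$$\sum_{j=1}^n\bigl(e_j(\gamma)+e_j(\gamma')\bigr)\le n-2.$$
\end{proposition}
\begin{proof}
On each chamber of $D_n$, the order of $|x_1|,\ldots,|x_n|$ is constant. Call the index of the smallest one the \emph{bottom} of the chamber. Every other coordinate has constant sign there. Cut $r$ into maximal \emph{runs} of chambers with the same bottom, and list the bottoms of the runs as $b_1,\ldots,b_s$. Then $b_1=b_s=1$ and $s\ge3$, and consecutive terms are distinct.

\smallskip\noindent
{\sf Step 1: there are at most $2n-1$ runs.}
The function $x_i^2-x_j^2$ changes sign exactly twice along $r$. So the list has no subsequence $i,j,i,j$ with $i\ne j$. The bound $s\le2n-1$ is then that of Davenport and Schinzel \cite{DS}, whose short proof we recall.

Let $a$ be the symbol whose first occurrence is latest. If $a$ occurred twice, then some other symbol between the two occurrences would also precede the first one, giving a forbidden subsequence. So $a$ occurs once. Delete it, delete one of its neighbors if these are equal, and induct on the number of symbols.

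\smallskip\noindent
{\sf Step 2: one sign change per run is enough.}
Start with any path representing $r$, and consider the time interval of a run with bottom $j$. On this interval $\rho:=\min_{i\ne j}|x_i|$ is positive, and $|x_j|<\rho$ in its interior. In particular, no coordinate other than $x_j$ changes sign.

We may replace $x_j$ on this interval by any continuous function that has the same boundary values and satisfies $|x_j|<\rho$ in the interior. This does not affect the gallery represented. Choose a function with no zero if the boundary values have the same sign. Otherwise choose one with a single zero, placed away from all other crossing times.

\smallskip\noindent
{\sf Step 3: choosing the starting point.}
We are free to choose the sign of $p_1$, since $c_0$ is stable under $x_1\mapsto-x_1$. The sign of $x_1$ at the end of the first run is determined by $r$, and so is its sign at the start of the last run. Hence each of these two runs needs a sign change for exactly one of the two choices.

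The galleries $r$ and $r'$ have four such end runs in all. For one choice of sign, at most two of the four need a sign change. The two paths then have at most
$$2(2n-3)+2=4n-4$$
sign changes altogether. This total equals $2n+2\sum_j(e_j(\gamma)+e_j(\gamma'))$, which gives the result.
\end{proof}

We next sweep along coordinate axes, taking first those coordinates that have extra sign changes. A sweep along the $k$th axis costs nothing for the sign changes of $x_k$ itself.

\begin{theorem}
\label{thm:D-tour}
Let galleries $r,r'$ of $D_n$ be represented by paths $\gamma,\gamma'$ with a common starting point, and put $e_j=e_j(\gamma)+e_j(\gamma')$. Then $r,r'$ have a tour in which
$$
\mu(X_{jk})\le2+2e_j\quad\text{whenever }j<k\text{ and }e_k>0,
$$
and $\mu(X)\le2$ for every other $X\in L_2$.
\end{theorem}
\begin{proof}
We induct on $n$. For $n=1$ the arrangement is empty and there is nothing to prove.

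Let $k$ be the largest index with $e_k>0$, or let $k=n$ if there is none. In either case $e_j=0$ for all $j>k$. Apply Section~\ref{section:sweeps} with $\ell$ the $k$th coordinate axis.

Here $\bar\AAA$ and $\WWW$ are the arrangements $D_{n-1}$ and $B_{n-1}$ in the remaining coordinates. The forms $f_H$ are the forms $\pm x_j$ with $j\ne k$. The only $X\in L_2^\circ$ with $\bar X\notin\bar\AAA$ are the subspaces $X_{jk}$, and $\bar X_{jk}=\{x_j=0\}$.

We check \eqref{eq:star} for both paths. Let $H\in\BBB^+$ and $H'\in\BBB^-$. If $\{f_H=f_{H'}\}$ belongs to $\bar\AAA$, it is crossed once. Otherwise $H$ and $H'$ are the two hyperplanes $x_k=\pm x_j$ for some $j$. Since $p$ lies between them, $|p_k|<|p_j|$, and so $j>k$. Then $e_j=0$, and both paths cross $x_j=0$ once.

Deleting the $k$th coordinate gives paths representing $\bar r,\bar r'$, with the same numbers $e_j$ for $j\ne k$. By induction, $\bar r,\bar r'$ have a tour obeying the stated bounds. Corollary~\ref{cor:tour} now gives a tour for $r,r'$ with the same multiplicities on vertical subspaces. It satisfies
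\begin{equation}
\label{eq:step}
\mu(X_{jk})\le2+2e_j\quad(j\ne k),\qquad \mu(X)\le2\ \text{ for all other }X\in L_2^\circ.
\end{equation}
If $e_j>0$ for some $j\ne k$, then $j<k$ and $e_k>0$. So \eqref{eq:step} gives the stated bounds on $L_2^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Given $r,r'$, choose paths as in Proposition~\ref{prop:few}, so that $E:=\sum_je_j\le n-2$. Theorem~\ref{thm:D-tour} and \eqref{eq:tour} give
\begin{equation}
\label{eq:refined}
d(r,r')-|L_2|\ \le\sum_{\substack{j<k\\ e_k>0}}e_j\ \le\ \sum_{j<k}e_je_k\ \le\ \binom E2 .
\end{equation}
This is the upper bound in (i). The lower bound holds for every arrangement.

For (ii), distance in the contracted graph is the least number of non-fork edges in a walk. There are $|L_2|-\binom n2$ non-fork labels, and the tour uses each of them at most twice. So one of its two walks has at most $|L_2|-\binom n2$ non-fork edges. On the other hand, a walk from $r$ to $-r$ must use every label.
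\end{proof}

\section{On the exact diameter in type $D$}
\label{section:exact}

The middle sum in \eqref{eq:refined} vanishes when at most one of the $e_j$ is positive, however large that one may be. This restricts where a counterexample could lie.

\begin{corollary}
\label{cor:one}
Suppose that $d(r,r')>|L_2|$ in type $D_n$, and represent $r,r'$ by any two paths with a common starting point. Then there are two different coordinates, each of which changes sign at least three times along one of the paths.
\end{corollary}

We also record how the excess varies with the rank. Write $\delta(W)$ for the excess of the reflection arrangement of $W$, which does not depend on the base chamber.

\begin{proposition}
\label{prop:monotone}
For every standard parabolic subgroup $W_J$ of a finite Coxeter group $W$, one has $\delta(W_J)\le\delta(W)$. Moreover, for $n\ge4$,
$$\delta(D_{n-1})\le\delta(D_n)\le\delta(D_{n-1})+n-3.$$
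\end{proposition}
\begin{proof}
Let $\AAA_J\subseteq\AAA$ be the reflection arrangement of $W_J$, and let $\bar r,\bar r'$ be galleries of $\AAA_J$ at maximal distance. Extend the reduced words of $\bar r$ and $-\bar r'$ by a common suffix to reduced words $r$ and $r''$ for $w_0$. Then $L_2(r,r'')\subseteq L_2(\AAA_J)$.

The gallery $r':=-r''$ therefore induces $\bar r'$, and $L_2(r,r')$ contains all of $L_2(\AAA)\setminus L_2(\AAA_J)$. Lemma~\ref{lemma:sub} gives $\delta(W_J)\le\delta(W)$.

For the last inequality, choose paths as in Proposition~\ref{prop:few}, and choose $k$ as in the proof of Theorem~\ref{thm:D-tour}. Then $\sum_{j\ne k}e_j\le n-3$. Apply Corollary~\ref{cor:tour} to two copies of a shortest walk from $\bar r$ to $\bar r'$. By \eqref{eq:step} and \eqref{eq:tour},
$$d(r,r')\le d(\bar r,\bar r')+|L_2^\circ|+n-3.\qedhere$$
\end{proof}

Edman's computation gives $\delta(D_4)=0$. Together with Proposition~\ref{prop:monotone}, it lowers the upper bound in Theorem~\ref{thm:D}(i) by one. The proposition also shows that a failure of equality in some $D_n$ would persist in all higher ranks. A failure with $n\le7$ would pass to $E_8$ as well.

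\begin{question}
Is $\delta(D_n)=0$ for every $n$? If not, does $\delta(D_n)$ grow quadratically?
\end{question}

\end{document}
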